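\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Uc{\mathcal{U}}
\def\Wc{\mathcal{W}}
\def\xb{\mathbf{x}}
\def\yb{\mathbf{y}}
\def\eps{\varepsilon}
\def\Psc{P^{\mathrm{sc}}}
\def\Peu{P^{\mathrm{Eu}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{A short convergence proof for the discrete-time probabilistic
approximation of path-dependent control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
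Tan [\textit{Ann. Appl. Probab.} \textbf{24} (2014) 1803--1834] proved that
the Monte Carlo scheme of Fahim, Touzi and Warin converges for path-dependent
stochastic control problems. By a separate argument he obtained the rate
$h^{1/8-\eps}$ when the drift and the volatility depend on the control alone.
We derive both theorems from one elementary comparison inequality. The idea is
to separate the path read by the coefficients from the current position, and
to mollify the discrete value function in the position only. Relaxed controls,
compactness arguments on path space, strong invariance principles and viscosity
solutions are not needed. For Lipschitz data the proof gives the better rate
$h^{1/6}$, also when the drift and the volatility are path dependent.
\end{abstract}

\section{Introduction}

The value of a stochastic control problem is rarely known in closed form, and
is usually computed by a backward recursion on a time grid. For Markovian
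problems, the convergence of such recursions can be proved with viscosity
solutions, following Barles and Souganidis \cite{BS}, or by weak convergence of
controlled Markov chains, following Kushner and Dupuis \cite{KD}. Error bounds
come from the method of shaking the coefficients of Krylov \cite{Kry99,Kry00};
see also Barles and Jakobsen \cite{BJ}.

Fahim, Touzi and Warin \cite{FTW} introduced a recursion which requires the
simulation of a single uncontrolled diffusion. Tan \cite{Tan} extended it to
path-dependent problems and proved two theorems. The first states that the
scheme converges. Its proof uses tightness on a space of paths and Young
measures, a relaxed martingale problem, and the chattering approximation of
El Karoui, Nguyen and Jeanblanc-Picqu\'e \cite{ENJ}. The second gives the rate
$h^{1/8-\eps}$, or $h^{1/8}$ for bounded rewards, when the control is the pair
formed by the diffusion matrix and the drift, and ranges over a convex set. Its
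proof rests on the strong invariance principle of Sakhanenko \cite{Sak}, as
adapted by Dolinsky \cite{Dol}.

The weak convergence approach was carried over to second-order BSDEs by
Possama\"i and Tan \cite{PT}. Zhang and Zhuo \cite{ZZ} and Ren and Tan
\cite{RT} proved convergence theorems for monotone schemes by means of
viscosity solutions of path-dependent PDEs. The theorem of \cite{RT} applies to
the present scheme; it concerns bounded solutions and takes a comparison
principle as a hypothesis. It is also remarked in \cite{RT} that Krylov's
method does not seem to extend easily to path-dependent problems. Recently,
Bokanowski, Chassagneux, Li and Reisinger \cite{BCLR} obtained the rate
$h^{1/4}$ for the Euler scheme in path-dependent McKean--Vlasov control, with
an uncontrolled volatility and a convexity condition.

The purpose of this paper is to prove both theorems of \cite{Tan} by one short
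argument. We run the scheme with two variables: a \emph{position}, which
receives the random increments, and a \emph{record}, which is the path read by
the coefficients and the rewards. At each step the controller may record any
point within distance $\eps$ of the position. By Gronwall's lemma, this freedom
changes the value very little. For a fixed record the dynamics is translation
invariant, so the value function can be mollified in the position, which is a
point of $\R^d$ however long the path is. Taylor's formula then shows that,
up to a small error, the value of the scheme dominates the reward of every
process whose increments have the right first two moments. We apply this
inequality once in each direction. Since it is stable under averaging over the
control, no relaxation or convexity is required.

Shaking and mollifying are due to Krylov, who found the exponent $1/6$ for
piecewise constant policies in the Markovian case \cite{Kry99}. Exchanging the
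roles of the scheme and of its limit, given a continuous dependence estimate
for the scheme, is also a known device; see \cite{BJ} and Krylov's proof of
Peng's central limit theorem \cite{Kry20}, which is the earlier argument
closest to ours. The step-by-step replacement of increments goes back to
Lindeberg. The reading of the weights of the scheme as a probability density is
taken from \cite{Tan}, and is reproved below. What we add is the form of
shaking suited to paths, and a Wasserstein--Lipschitz estimate for that
density. Apart from basic stochastic calculus, we use two measurable selection
theorems and one transport inequality, each stated where it is needed.

Section~\ref{sec:scheme} presents the control problem, the scheme and the two
theorems. Section~\ref{sec:kernel} writes the scheme in terms of a transition
kernel and defines its shaken version. The theorems are proved in
Section~\ref{sec:proofs}, and two routine estimates are checked in the
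Appendix.

\medskip
\textit{Notation.} $S_d$ is the set of $d\times d$ matrices, with
$A\cdot B:=\Tr(AB^\top)$ and the associated norm. For
$\xb\in\Omega^d:=C([0,T],\R^d)$, we write $|\xb|$ for the supremum norm and
$\xb^t:=\xb_{t\wedge\cdot}$ for the stopped path. The control set $E$ is a
compact metric space and $Q_T:=[0,T]\times\Omega^d\times E$. The time step is
$h=T/n$, and $t_k:=kh$. For a sequence $y=(y_0,\dots,y_n)$ in $\R^d$, we denote
by $\widehat y$ its linear interpolation on the grid, and set
$y_{\le k}:=(y_0,\dots,y_k)$ and $y_{<k}:=(y_0,\dots,y_{k-1})$. Finite
sequences carry the maximum norm. A \emph{modulus} is a nondecreasing function
on $\R_+$ which vanishes and is continuous at $0$. The quadratic Wasserstein
distance is $\Wc_2$. The constants $C$ and $C_\lambda$ may change from line to
line, and never depend on $h$, $\eps$, the time, the state or the control.

\section{The control problem and its numerical scheme}
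\label{sec:scheme}

\subsection{The path-dependent control problem}

Let $W$ be a $d$-dimensional Brownian motion, and let $\Uc$ be the set of
$E$-valued processes which are progressively measurable for its filtration. The
coefficients $(\mu,\sigma):Q_T\to\R^d\times S_d$ are bounded and continuous,
and for some modulus $\rho$,
\begin{equation}\label{eq:coef}
|\mu(t,\xb,u)-\mu(s,\yb,u)|+|\sigma(t,\xb,u)-\sigma(s,\yb,u)|
\le C|\xb^t-\yb^s|+\rho(|t-s|).
\end{equation}
Fix $x_0\in\R^d$. For $\nu\in\Uc$, let $X^\nu$ be the strong solution of
\[
X^\nu_t=x_0+\int_0^t\mu(s,X^\nu,\nu_s)\,ds+\int_0^t\sigma(s,X^\nu,\nu_s)\,dW_s .
\]
The rewards $L:Q_T\to\R$ and $\Phi:\Omega^d\to\R$ are continuous, and $L$ is
nonanticipative: $L(t,\xb,u)=L(t,\xb^t,u)$. The quantity to be computed is
\[
V:=\sup_{\nu\in\Uc}J(\nu),\qquad
J(\nu):=\E\Big[\int_0^TL(t,X^\nu,\nu_t)\,dt+\Phi(X^\nu)\Big].
\]

\subsection{The scheme}

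Fix $\sigma_0:[0,T]\times\Omega^d\to S_d$ such that
$|\sigma_0(t,\xb)-\sigma_0(t,\yb)|\le C|\xb^t-\yb^t|$ and
$a_0:=\sigma_0\sigma_0^\top\ge\eps_0I_d$ for some $\eps_0>0$. Put
$a_u(t,\xb):=\sigma\sigma^\top(t,\xb,u)-a_0(t,\xb)$ and
\[
G(t,\xb,\Gamma,p):=\sup_{u\in E}
\Big(L(t,\xb,u)+\tfrac12a_u(t,\xb)\cdot\Gamma+\mu(t,\xb,u)\cdot p\Big).
\]
With $\Delta W_{k+1}:=W_{t_{k+1}}-W_{t_k}$ and
$\sigma_{0,k}:=\sigma_0(t_k,\widehat X^0)$, let $X^0_0:=x_0$ and
$X^0_{k+1}:=X^0_k+\sigma_{0,k}\Delta W_{k+1}$. The scheme of \cite{FTW,Tan} is
\begin{equation}\label{eq:scheme}
Y^h_n:=\Phi(\widehat X^0),\qquad
Y^h_k:=\E^W_k[Y^h_{k+1}]+hG(t_k,\widehat X^0,\Gamma^h_k,Z^h_k),
\end{equation}
where $\E^W_k$ is the conditional expectation given $W_{t_0},\dots,W_{t_k}$, and
\begin{align*}
Z^h_k&:=\E^W_k\Big[Y^h_{k+1}(\sigma_{0,k}^\top)^{-1}\frac{\Delta W_{k+1}}h\Big],\\
\Gamma^h_k&:=\E^W_k\Big[Y^h_{k+1}(\sigma_{0,k}^\top)^{-1}
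\frac{\Delta W_{k+1}\Delta W_{k+1}^\top-hI_d}{h^2}\,\sigma_{0,k}^{-1}\Big].
\end{align*}

\subsection{The convergence results}

Let
\[
m_G:=\inf_{(t,\xb,u)\in Q_T,\ w\in\R^d}
\Big(\tfrac12w^\top a_u(t,\xb)w+\mu(t,\xb,u)\cdot w\Big)\le0 .
\]
Set $h_0:=T$ if $m_G=0$, and
$h_0:=|m_G|^{-1}\inf_{Q_T}(1-\frac12a_u\cdot a_0^{-1})$ otherwise. The
following is Assumption~2.3 of \cite{Tan}.

\begin{Assumption}\label{ass:G}
On $Q_T$ one has $a_u\ge0$ and $\frac12a_u\cdot a_0^{-1}\le1$. Moreover,
$m_G>-\infty$ and $h_0>0$.
\end{Assumption}

Let $\Phi_N$ and $L_N$ be the truncations of $\Phi$ and $L$ to $[-N,N]$. The
general condition on the rewards in \cite{Tan} is that, for some moduli
$\rho_0$ and $(\rho_N)_{N\ge1}$,
\begin{equation}\label{eq:reward}
\begin{cases}
|\Phi(\xb)|+|L(t,\xb,u)|\le Ce^{C|\xb|},\\
|L(t,\xb,u)-L(s,\xb,u)|\le\rho_0(|t-s|),\\
|\Phi_N(\xb)-\Phi_N(\yb)|+|L_N(t,\xb,u)-L_N(t,\yb,u)|\le\rho_N(|\xb-\yb|).
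\end{cases}
\end{equation}
Our first statement is Theorem~2.7 of \cite{Tan}.

\begin{Theorem}\label{th:conv}
Under Assumption~\ref{ass:G} and \eqref{eq:reward}, $Y^h_0\to V$ as $h\to0$.
\end{Theorem}

For the error bound, we measure the regularity of the rewards by a concave
modulus $\omega$, positive on $(0,\infty)$, such that
\begin{equation}\label{eq:omega}
\begin{aligned}
|\Phi(\xb)-\Phi(\yb)|&\le\omega(|\xb-\yb|)\,e^{C(|\xb|+|\yb|)},\\
|L(t,\xb,u)-L(s,\yb,u)|&\le
\omega\big(|t-s|^{1/2}+|\xb^t-\yb^s|\big)\,e^{C(|\xb|+|\yb|)}.
\end{aligned}
\end{equation}
This implies that $\Phi$ and $L$ have exponential growth. We shall see that
such an $\omega$ exists whenever \eqref{eq:reward} holds.

\begin{Theorem}\label{th:rate}
Under Assumption~\ref{ass:G} and \eqref{eq:omega}, $V$ is finite, and for all
$h\le h_0$ the scheme is well defined and
\[
|Y^h_0-V|\le C\,\omega\big(h^{1/6}+\rho(h)\big).
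\]
In particular, if $\omega(r)=Cr$ and $\rho(r)\le Cr^{1/6}$, then
$|Y^h_0-V|\le Ch^{1/6}$.
\end{Theorem}

\begin{Remark}
Theorem~\ref{th:rate} contains Theorem~2.8 of \cite{Tan}. There $u=(a,b)$,
$\mu=b$ and $\sigma=a^{1/2}$, so that \eqref{eq:coef} holds with $\rho=0$.
Further, $L(t,\xb,u)=\ell(t,\xb)\cdot u$ with
\[
|\ell(t,\xb)-\ell(s,\yb)|+|\Phi(\xb)-\Phi(\yb)|
\le C\big(|t-s|+|\xb^t-\yb^s|+|\xb-\yb|\big)e^{C(|\xb|+|\yb|)}.
\]
Taking $t=s$ for $\Phi$, and the stopped paths $\xb^t,\yb^s$ for $L$, we obtain
\eqref{eq:omega} with $\omega(r)=Cr$. The rates $h^{1/8-\eps}$ and $h^{1/8}$ of
\cite{Tan} are thus both replaced by $h^{1/6}$. The convexity of $E$ and the
linearity of $L$ in $u$ play no role.
\end{Remark}

\section{A transition kernel interpretation}
\label{sec:kernel}

\subsection{The kernel of the scheme}

We write $\mu_k(y,u):=\mu(t_k,\widehat y,u)$, and define $\sigma_k$ and $L_k$
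in the same way. These functions depend on $y$ only through $y_{\le k}$.

\begin{Definition}\label{def:kernel}
(i) A probability measure $m$ on $\R^d$ is \emph{consistent with}
$(b,a)\in\R^d\times S_d$ if
\[
\int r\,m(dr)=hb,\qquad
\Big|\int rr^\top m(dr)-ha\Big|\le Ch^{3/2},\qquad
\int e^{\lambda|r|/\sqrt h}\,m(dr)\le C_\lambda\quad\forall\lambda>0 .
\]
(ii) A \emph{kernel} $P$ is a family of probability measures $P_k(y,u;dr)$,
$0\le k<n$, which are weakly continuous functions of $(y_{\le k},u)$ and are
consistent with $(\mu_k,\sigma_k\sigma_k^\top)(y,u)$. It is \emph{Lipschitz} if
\begin{equation}\label{eq:lip}
\Wc_2\big(P_k(y,u),P_k(y',u)\big)\le C\sqrt h\,|y_{\le k}-y'_{\le k}| .
\end{equation}
\end{Definition}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. The Euler kernel
$\Peu_k(y,u)$ is the image of $\gamma$ under
$z\mapsto h\mu_k(y,u)+\sqrt h\,\sigma_k(y,u)z$. It is a Lipschitz kernel, as
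one sees by using the same $z$ for $y$ and $y'$.

For the scheme \eqref{eq:scheme}, evaluate all coefficients at
$(t_k,\widehat y,u)$ and put
\[
A:=\sigma_0^{-1}a_u(\sigma_0^\top)^{-1},\qquad
\beta:=\sqrt h\,\sigma_0^{-1}\mu,\qquad
q(z):=1+\beta\cdot z+\tfrac12\big(z^\top Az-\Tr A\big).
\]
Let $\Psc_k(y,u)$ be the image of $q\gamma$ under $z\mapsto\sqrt h\,\sigma_0z$.

\begin{Lemma}\label{lem:kernel}
Under Assumption~\ref{ass:G}, $\Psc$ is a kernel for $h\le h_0$, and a
Lipschitz kernel for $h\le h_0/2$.
\end{Lemma}

\begin{proof}
(i) Since $\eps_0I_d\le a_0\le\sigma\sigma^\top$, the functions $\sigma_0$,
$\sigma_0^{-1}$, $A$ and $\beta$ are bounded, continuous in $(y,u)$ and
Lipschitz in $y$. Note that $\Tr A=a_u\cdot a_0^{-1}$. The choice
$w=(\sigma_0^\top)^{-1}z/\sqrt h$ in the definition of $m_G$ gives
\begin{equation}\label{eq:qpos}
q\ \ge\ 1-\tfrac12\Tr A+hm_G\ \ge\ (h_0-h)|m_G|\ \ge\ 0 .
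\end{equation}
Moreover $\int q\,d\gamma=1$, $\int zq\,d\gamma=\beta$ and
$\int zz^\top q\,d\gamma=I_d+A$. Hence $\Psc_k(y,u)$ is a probability measure
with mean $h\mu$ and second moment $h\sigma\sigma^\top$. The exponential bound
and the weak continuity follow from $q(z)\le C(1+|z|^2)$.

(ii) Let $A',\beta',q'$ correspond to $(y',u)$. As $\sigma_0$ is bounded and
Lipschitz, \eqref{eq:lip} will follow from
\begin{equation}\label{eq:Wq}
\Wc_2(q\gamma,q'\gamma)\le C\big(|A'-A|+|\beta'-\beta|\big).
\end{equation}
We use an inequality of Peyre \cite{Pey} in the following form: for a
polynomial vector field $F$,
\begin{equation}\label{eq:flux}
z\cdot F-\dv F=q'-q
\quad\Longrightarrow\quad
\Wc_2(q\gamma,q'\gamma)^2\le4\int\frac{|F|^2}q\,d\gamma .
\end{equation}
[Indeed, with $q_t:=(1-t)q+tq'\ge(1-t)q$, the curve $q_t\gamma$ solves the
continuity equation with velocity $F/q_t$. By \cite[Theorem~8.3.1]{AGS}, the
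distance is therefore at most $\int_0^1\|F/q_t\|_{L^2(q_t\gamma)}\,dt$.]

If $m_G<0$, or if $m_G=0$ and $\Tr A\le1$, then \eqref{eq:qpos} bounds $q$ from
below by $h_0|m_G|/2$ or by $1/2$, respectively. The field
$F:=\beta'-\beta+\frac12(A'-A)z$ then gives \eqref{eq:Wq}.

There remains the case $m_G=0$, $\Tr A>1$. The equality $m_G=0$ forces
$\mu\equiv0$ (take for $w$ a small negative multiple of $\mu$), so
$\beta=\beta'=0$. Choose an orthonormal basis $(e_i)$ in which $e_1$ is an
eigenvector of $A$ for its largest eigenvalue. As $A\ge0$ and $\Tr A\le2$, we
have $q(z)\ge\frac12z^\top Az\ge z_1^2/(2d)$. Define
\[
F_{1j}=F_{j1}:=z_1e_j\quad(j\ge1),\qquad
F_{ij}:=z_1^2z_i\,e_j-z_1(z_iz_j-\delta_{ij})\,e_1\quad(i,j\ge2).
\]
Each of these fields is divisible by $z_1$, and satisfies
$z\cdot F_{ij}-\dv F_{ij}=z_iz_j-\delta_{ij}$. Thus \eqref{eq:flux} applies to
$F:=\frac12\sum_{i,j}(A'-A)_{ij}F_{ij}$, and
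$|F|^2/q\le C|A'-A|^2(1+|z|^4)$. This proves \eqref{eq:Wq}.
\end{proof}

\subsection{The shaken recursion}

Let $P$ be a kernel and $\eps\in[0,1]$. We define functions
$U^\eps_k(y_{<k};x)$ of the record $y_{<k}$ and the position $x\in\R^d$ by
\begin{equation}\label{eq:U}
\begin{aligned}
U^\eps_n(y_{<n};x)&:=\max_{|y_n-x|\le\eps}\Phi(\widehat y),\\
U^\eps_k(y_{<k};x)&:=\max_{|y_k-x|\le\eps,\ u\in E}
\Big\{hL_k(y,u)+\int U^\eps_{k+1}(y_{\le k};x+r)\,P_k(y,u;dr)\Big\}.
\end{aligned}
\end{equation}
For $k=0$ the record is empty. For $\eps=0$, \eqref{eq:U} is the usual dynamic
programming equation of $P$, and we set $v(P):=U^0_0(x_0)$.

\begin{Lemma}\label{lem:dp}
Let $L$ and $\Phi$ have exponential growth. For fixed $h$, the functions
$U^\eps_k$ are continuous and have exponential growth, the maxima in
\eqref{eq:U} admit Borel maximizers, and $U^0_k\le U^\eps_k$. Under
Assumption~\ref{ass:G} and for $h\le h_0$, the scheme is well defined and
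$Y^h_0=v(\Psc)$.
\end{Lemma}

\begin{proof}
We argue by backward induction. If $U^\eps_{k+1}$ is continuous with
exponential growth, so is the expression in braces, by the weak continuity and
the uniform exponential moments of $P$. It is maximized over $(y_k-x,u)$ in a
fixed compact set. The maximum of a jointly continuous function over a compact
metric space is continuous in the parameter, and is attained by a Borel
function of it \cite[Propositions~7.32 and~7.33]{BeSh}. The choice $y_k=x$
gives $U^0_k\le U^\eps_k$.

With $q$ evaluated at $(t_k,\widehat X^0,u)$, the recursion \eqref{eq:scheme}
reads
\[
Y^h_k=\sup_{u\in E}\Big\{hL_k(X^0,u)
+\E^W_k\big[Y^h_{k+1}\,q(\Delta W_{k+1}/\sqrt h)\big]\Big\}.
\]
So for $P=\Psc$, induction gives $Y^h_k=U^0_k(X^0_{<k};X^0_k)$.
\end{proof}

\section{Proofs of the two theorems}
\label{sec:proofs}

Until the end of Section~\ref{subsec:rate}, we assume \eqref{eq:omega}. By
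concavity, $\omega(D)\le\omega(\delta)(1+D/\delta)$ for $D\ge0$ and $\delta>0$.
Hence, for nonnegative random variables $D$ and $\Theta$,
\begin{equation}\label{eq:CS}
\E[D^2]\le C\delta^2
\quad\Longrightarrow\quad
\E[\omega(D)\Theta]\le C\omega(\delta)\,\E[\Theta^2]^{1/2}.
\end{equation}

\subsection{Consistent pairs}

Consider a probability space with a discrete filtration, whose conditional
expectations are denoted by $\E_k$. Let $(X_k)_{0\le k\le n}$ be adapted with
$X_0=x_0$, and let $(\nu_s)_{0\le s\le T}$ be a measurable $E$-valued process.
We call $(X,\nu)$ a \emph{consistent pair} if, for each $k$, the conditional
law of $X_{k+1}-X_k$ at time $k$ is consistent with
\[
\frac1h\,\E_k\int_{t_k}^{t_{k+1}}(\mu_k,\sigma_k\sigma_k^\top)(X,\nu_s)\,ds .
\]
The reward of the pair is
\[
J_h(X,\nu):=\E\Big[\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}L_k(X,\nu_s)\,ds
+\Phi(\widehat X)\Big].
\]

We need two examples. The first is the \emph{optimal chain} of a kernel $P$. On
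$[t_k,t_{k+1})$ its control is the Borel maximizer $u_k$ for
$U^0_k(X_{<k};X_k)$, and $X_{k+1}-X_k$ is drawn from $P_k(X,u_k)$. This is a
consistent pair, and its reward is $v(P)$ by \eqref{eq:U}.

The second is the \emph{frozen diffusion} $\bar X=\bar X^\nu$ of a control
$\nu\in\Uc$, given by $\bar X_0=x_0$ and
\begin{equation}\label{eq:frozen}
\bar X_{k+1}=\bar X_k+\int_{t_k}^{t_{k+1}}\mu_k(\bar X,\nu_s)\,ds
+\int_{t_k}^{t_{k+1}}\sigma_k(\bar X,\nu_s)\,dW_s .
\end{equation}
The time and the path are frozen on each interval, but the control is not. The
next two lemmas are routine, and are proved in the Appendix.

\begin{Lemma}\label{lem:exp}
Let $(X_j)_{k\le j\le n}$ be adapted, with $|\E_j[X_{j+1}-X_j]|\le Ch$ and
$\E_j[e^{\lambda|X_{j+1}-X_j|/\sqrt h}]\le C_\lambda$ for all $\lambda>0$. Then
$\E[e^{\lambda\max_j|X_j-X_k|}]\le C_\lambda$ for all $\lambda>0$. The same
bound holds on $[0,T]$ for It\^o processes with bounded coefficients.
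\end{Lemma}

\begin{Lemma}\label{lem:euler}
For every $\nu\in\Uc$, the pair $(\bar X^\nu,\nu)$ is consistent and
\[
|J(\nu)-J_h(\bar X^\nu,\nu)|\le C\omega\big(h^{1/4}+\rho(h)\big).
\]
\end{Lemma}

\subsection{A comparison inequality}

We first show that the controller gains little from shaking.

\begin{Lemma}\label{lem:shake}
Let $P$ be a Lipschitz kernel, $0<\eps\le1$ and $|x-x'|\le\eps$. Then
\[
U^\eps_k(y_{<k};x)\le U^0_k(y_{<k};x')+C\omega(\eps)\,e^{C(|y_{<k}|+|x|)} .
\]
\end{Lemma}

\begin{proof}
We run an optimal shaken chain, with position $S$ and record $X$, together with
an unshaken chain $X'$ which uses the same controls. Start from $S_k=x$,
$X'_k=x'$ and $X_{<k}=X'_{<k}=y_{<k}$. At time $j\ge k$, let $(X_j,u_j)$ be the
Borel maximizer for $U^\eps_j(X_{<j};S_j)$; for $j=n$ only $X_n$ is chosen. For
$j<n$, given the past, draw $(S_{j+1}-S_j,\,X'_{j+1}-X'_j)$ from a
$\Wc_2$-optimal coupling of $P_j(X,u_j)$ and $P_j(X',u_j)$. This is legitimate
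because an optimal coupling can be chosen as a measurable function of its
marginals \cite[Corollary~5.22]{Vil}. By \eqref{eq:U} and the tower property,
\begin{equation}\label{eq:two}
\begin{aligned}
U^\eps_k(y_{<k};x)&=\E\Big[\sum_{j=k}^{n-1}hL_j(X,u_j)+\Phi(\widehat X)\Big],\\
U^0_k(y_{<k};x')&\ge\E\Big[\sum_{j=k}^{n-1}hL_j(X',u_j)+\Phi(\widehat X')\Big].
\end{aligned}
\end{equation}

Let $D_j:=|X_{\le j}-X'_{\le j}|$. The increment of $S-X'$ from $j$ to $j+1$
has conditional mean of norm at most $ChD_j$ by \eqref{eq:coef}, and
conditional second moment at most $ChD_j^2$ by \eqref{eq:lip}. Since
$|X_j-S_j|\le\eps$ and $|S_k-X'_k|\le\eps$, Doob's inequality gives
\[
\E[D_j^2]\le C\eps^2+Ch\sum_{i=k}^{j-1}\E[D_i^2].
\]
Hence $\E[D_n^2]\le C\eps^2$ by Gronwall's lemma. By \eqref{eq:omega}, the two
expectations in \eqref{eq:two} differ by at most
$C\,\E[\omega(D_n)e^{C(|X|+|X'|)}]$. We conclude by \eqref{eq:CS} and by
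Lemma~\ref{lem:exp}, applied to $S$ and $X'$.
\end{proof}

\begin{Proposition}\label{prop:compare}
Let $h\le1$. For every Lipschitz kernel $P$ and every consistent pair $(X,\nu)$,
\[
J_h(X,\nu)\le v(P)+C\omega(h^{1/6}).
\]
\end{Proposition}

\begin{proof}
Take $\eps:=h^{1/6}$ and a smooth probability density $\psi$ supported in the
unit ball of $\R^d$. Set
\[
\varphi_k(y_{<k};x):=\int U^\eps_k(y_{<k};x+\eps z)\,\psi(z)\,dz .
\]
For $|z|\le1$, the point $y_k$ may be recorded in \eqref{eq:U} from the
position $y_k+\eps z$. With this choice, neither the reward nor the kernel
depends on $z$. Integrating against $\psi$, we get for all $y$ and $u$
\begin{equation}\label{eq:super}
\begin{aligned}
\varphi_n(y_{<n};y_n)&\ge\Phi(\widehat y),\\
\varphi_k(y_{<k};y_k)&\ge hL_k(y,u)+\int\varphi_{k+1}(y_{\le k};y_k+r)\,P_k(y,u;dr).
\end{aligned}
\end{equation}

Fix $y_{\le k}$ and let $g:=\varphi_{k+1}(y_{\le k};\cdot)$. By
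Lemma~\ref{lem:shake} and $U^0\le U^\eps$,
\[
\big|U^\eps_{k+1}(y_{\le k};x+\eps z)-U^\eps_{k+1}(y_{\le k};x)\big|
\le C\omega(\eps)\,e^{C(|y_{\le k}|+|x|)},\qquad|z|\le1 .
\]
The derivatives of $\psi$ have integral zero, so that
\[
|D^2g(x)|+|D^3g(x)|\le C\eps^{-3}\omega(\eps)\,e^{C(|y_{\le k}|+|x|)} .
\]
If $m$ is consistent with $(b,a)$, then $\int|r|^3e^{C|r|}m(dr)\le Ch^{3/2}$.
Since $h^{3/2}\eps^{-3}=h$, Taylor's formula yields
\begin{equation}\label{eq:taylor}
\Big|\int g(y_k+r)\,m(dr)-\Big(g+hb\cdot Dg+\frac h2\,a\cdot D^2g\Big)(y_k)\Big|
\le Ch\,\omega(\eps)\,e^{C|y_{\le k}|}.
\end{equation}
Using \eqref{eq:taylor} for $m=P_k(y,u)$ in \eqref{eq:super}, we find that for
every $u\in E$,
\begin{align*}
\varphi_k(y_{<k};y_k)\ge{}&hL_k(y,u)
+\Big(g+h\mu_k(y,u)\cdot Dg+\frac h2\,\sigma_k\sigma_k^\top(y,u)\cdot D^2g\Big)(y_k)\\
&-Ch\,\omega(\eps)\,e^{C|y_{\le k}|}.
\end{align*}
Now put $y=X$ and $u=\nu_s$, average over $s\in[t_k,t_{k+1}]$ and take $\E_k$.
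The function $g$ is known at time $k$, so only $L_k$, $\mu_k$ and
$\sigma_k\sigma_k^\top$ get averaged. We may therefore use \eqref{eq:taylor}
again, with $m$ the conditional law of $X_{k+1}-X_k$. This gives
\[
\varphi_k(X_{<k};X_k)\ge
\E_k\Big[\int_{t_k}^{t_{k+1}}L_k(X,\nu_s)\,ds+\varphi_{k+1}(X_{\le k};X_{k+1})\Big]
-Ch\,\omega(\eps)\,e^{C|X_{\le k}|}.
\]
Take expectations and sum over $k$. By Lemma~\ref{lem:exp} and the first line
of \eqref{eq:super}, $J_h(X,\nu)\le\varphi_0(x_0)+C\omega(\eps)$. Finally,
$\varphi_0(x_0)\le v(P)+C\omega(\eps)$ by Lemma~\ref{lem:shake}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}}
\label{subsec:rate}

The value $V$ is finite by Lemma~\ref{lem:exp}, and $Y^h_0=v(\Psc)$ is finite
for $h\le h_0$ by Lemma~\ref{lem:dp}. Only finitely many steps $h=T/n$ exceed
$\min(1,h_0/2)$, so we may assume $h\le\min(1,h_0/2)$. Then $\Psc$ and $\Peu$
are both Lipschitz kernels. Write $\eta:=\omega(h^{1/6}+\rho(h))$.

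\medskip\noindent\textit{Lower bound.}
For every $\nu\in\Uc$, Lemma~\ref{lem:euler} and
Proposition~\ref{prop:compare} with $P=\Psc$ give
\[
J(\nu)\le J_h(\bar X^\nu,\nu)+C\eta\le Y^h_0+C\eta .
\]
Hence $V\le Y^h_0+C\eta$.

\medskip\noindent\textit{Upper bound.}
Apply Proposition~\ref{prop:compare} with $P=\Peu$ to the optimal chain of
$\Psc$. This gives $Y^h_0\le v(\Peu)+C\eta$. Next, use the Borel maximizers of
$\Peu$ as a feedback in \eqref{eq:frozen}. This defines a piecewise constant
control $\nu\in\Uc$ whose frozen diffusion is the optimal chain of $\Peu$. By
Lemma~\ref{lem:euler},
\[
v(\Peu)=J_h(\bar X^\nu,\nu)\le J(\nu)+C\eta\le V+C\eta .
\]
Hence $Y^h_0\le V+C\eta$.\qed

\begin{Remark}
Assumption~\ref{ass:G} served only to identify $Y^h_0$ with the value of a
Lipschitz kernel. The same proof bounds $|v(P)-V|$ for every Lipschitz kernel
$P$, even if $\sigma$ is degenerate. For $P=\Peu$ this is a path-dependent
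counterpart of the theorem of \cite{Kry99}. We do not claim that the exponent
$1/6$ is optimal: for piecewise constant policies in the Markovian case,
Jakobsen, Picarelli and Reisinger \cite{JPR} improved it to $1/4$.
\end{Remark}

\subsection{Proof of Theorem~\ref{th:conv}}

By Theorem~\ref{th:rate}, it suffices to deduce \eqref{eq:omega} from
\eqref{eq:reward}. Let $K$ be the constant in \eqref{eq:reward}. Then
$|\Phi-\Phi_N|(\xb)\le\Phi(\xb)^2/N\le K^2e^{2K|\xb|}/N$, and likewise for $L$.
Since $L$ is nonanticipative,
\[
|L(t,\xb,u)-L(s,\yb,u)|\le\rho_0(|t-s|)+|L(s,\xb^t,u)-L(s,\yb^s,u)| .
\]
Therefore both inequalities in \eqref{eq:omega} hold with $C=2K$ and with
$\omega$ replaced by
\[
\omega_0(r):=\min\Big\{2K,\ \inf_{N\ge1}\Big(\rho_0(r^2)+\rho_N(r)+\frac{2K^2}N\Big)\Big\}.
\]
This is a bounded modulus, so its least concave majorant $\omega_1$ is a
modulus as well. We take $\omega(r):=\omega_1(r)+r$.\qed

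\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $c\in\R^d$. From $e^s\le1+s+s^2e^{|s|}$ we get
$\E_j[e^{c\cdot(X_{j+1}-X_j)}]\le1+C_ch$. Thus
$\exp(c\cdot(X_j-X_k)-C_c(t_j-t_k))$ is a positive supermartingale, and the
maximal inequality gives
\[
\P\Big(\max_jc\cdot(X_j-X_k)\ge r\Big)\le e^{C_cT-r},\qquad r>0 .
\]
It remains to take for $c$ large positive and negative multiples of the basis
vectors. For an It\^o process with bounded coefficients,
$\exp(c\cdot(X_t-X_0)-C_ct)$ is a supermartingale by It\^o's formula, and the
argument is the same.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
In \eqref{eq:frozen} the drift term is bounded by $Ch$. The stochastic integral
$M$ satisfies $\E_k[M]=0$,
$\E_k[MM^\top]=\E_k\int_{t_k}^{t_{k+1}}\sigma_k\sigma_k^\top(\bar X,\nu_s)\,ds$,
and $\E_k[e^{c\cdot M}]\le e^{C|c|^2h}$ for all $c\in\R^d$. The pair is
therefore consistent.

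Let $\xi$ be the It\^o process obtained by letting the upper limit of
integration in \eqref{eq:frozen} run over $[t_k,t_{k+1}]$, and let
$\widehat\xi$ be the linear interpolation of $\xi_{t_k}=\bar X_k$. Put
$\theta:=\max_k\sup_{t_k\le s\le t_{k+1}}|\xi_s-\xi_{t_k}|$. By the
Burkholder--Davis--Gundy inequality, $\E[\theta^4]\le Cnh^2$, so
$\E[\theta^2]\le Ch^{1/2}$. We have $|\xi-\widehat\xi|\le2\theta$ and
\[
\big|(X^\nu)^s-\widehat\xi^{\,t_k}\big|\le\big|(X^\nu-\xi)^s\big|+2\theta,
\qquad t_k\le s\le t_{k+1}.
\]
Then \eqref{eq:coef} and Doob's inequality give
\[
\E\big[|(X^\nu-\xi)^t|^2\big]\le
C\int_0^t\E\big[|(X^\nu-\xi)^s|^2\big]\,ds+C\big(h^{1/2}+\rho(h)^2\big).
\]
By Gronwall's lemma, $D:=\sqrt h+|X^\nu-\xi|+2\theta$ satisfies
$\E[D^2]\le C(h^{1/4}+\rho(h))^2$. By \eqref{eq:omega},
\[
|J(\nu)-J_h(\bar X^\nu,\nu)|\le C\,\E\big[\omega(D)\,e^{C(|X^\nu|+|\xi|)}\big],
\]
and the claim follows from \eqref{eq:CS} and Lemma~\ref{lem:exp}.
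\end{proof}

\end{document}
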